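# Complete Symmetry Algebra of the Supersymmetric t-J Model with $r^{-2}$ Hopping and Exchange on a Non-Uniform Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all constants of motion of the supersymmetric t-J model with $r^{-2}$ hopping and exchange on the zeros of a Hermite polynomial. They are generated by the Yangian and one further charge, the sum of the squares of the electric dipole moment and the total current. Each energy level is thus a single irreducible multiplet. The corresponding result is proved for every $gl(\mu|\nu)$ Polychronakos–Frahm chain.

## 1. Introduction: Interest of Hidden Symmetries

When an energy level is more degenerate than the visible symmetries require, one looks for further constants of motion. The search ends when every level has become one irreducible multiplet, as happens for the hydrogen atom and the isotropic oscillator. One dimensional electron systems with $r^{-2}$ interactions raise the same problem for a many-body Hamiltonian.

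Gruber and Wang [1] showed that the supersymmetric t-J model on the zeros of a Hermite polynomial is integrable and has equally spaced levels. They left two questions open: to find a rule for the degeneracies, and to explain them by symmetries. The first has since been answered. The second has been answered only in part, because a level contains on average exponentially many multiplets of the known Yangian symmetry. Here we settle the second question, for any number of sites and of spin components.

## 2. Symmetries of $r^{-2}$ Models: A Short Review

The subject began with the spin chain of Haldane and Shastry [2] and its t-J extension by Kuramoto and Yokoyama [3]. The non-uniform chain is due to Polychronakos [4] and Frahm [5]. The following is known about it.

- **Ladder operators.** Exchange operators which shift the energy by one unit appear in [4], and their spin versions in [5].
- **Degeneracies.** The partition function was obtained by freezing a Calogero model [6], and extended to the supersymmetric case in [7].
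- **Yangian symmetry.** The states form Yangian multiplets labelled by "motifs" [8–11]. Different motifs often have the same energy. Finkel and González-López [12] showed that this accidental degeneracy is very large: the number of motifs grows exponentially with the length of the chain, and the number of levels only polynomially.
- **Further charges.** Mathieu and Xudous [13] constructed higher Hamiltonians. Hakobyan [14], in the work closest to ours, studied the conserved bilinears $b_i^\dagger b_j$ of the chain with coordinate exchange. He proposed their symmetrized powers, which are spin scalars, as charges of the spin chain.

To our knowledge, no set of charges has been shown to be complete for the spin chain or the t-J model. We shall see that spin scalars can never complete the Yangian.

Sections 4 and 5 contain known structures, which we derive in the precise form needed later. The basis of Section 4 is a lattice version of Griffeth's basis of the coinvariant ring [15], and the counting rule is that of [11]. The passage to Yangian multiplets follows the idea of Drinfeld [16] and of [9]. The new results are stated in Section 3 and proved in Sections 5 and 6.

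## 3. t-J models and their constants of motion

The lattice $\Lambda$ consists of the $N\ge2$ zeros of the Hermite polynomial $H_N$. They satisfy [5]

$$\sum_{y\ne x}\frac1{x-y}=\sum_{y\ne x}\frac2{(x-y)^3}=x .\tag{1}$$

Each site carries exactly one particle, with flavour $a\in\{0,\dots,d-1\}$, where $d=\mu+\nu\ge2$. The first $\mu$ flavours are bosons and the last $\nu$ are fermions. The operator $X_x^{ab}$ changes the flavour at $x$ from $b$ to $a$. For a $d\times d$ matrix $t$ we put $t_x=\sum t_{ab}X^{ab}_x$. The matrix units are $e^{ab}$, and $[\cdot,\cdot\}$ is the graded commutator. The Hamiltonian is

$$H=\sum_{x<y}\frac{1-P_{xy}}{(x-y)^2},\tag{2}$$

where $P_{xy}$ exchanges two particles, Fermi sign included. For $\mu=1$, with flavour $0$ read as a hole, this is the t-J model of [1] up to an additive constant. For $\mu\nu=0$ it is the $SU(d)$ spin chain, with either sign of the exchange.

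We work in first quantization. Let $F$ be the space of functions of $q=(q_1,\dots,q_N)$, where $q$ runs over the $N!$ orderings of $\Lambda$. Put $V=\mathbb C^{\mu|\nu}$ and $W=F\otimes V^{\otimes N}$. A permutation $g$ acts on the positions by $M_g$, and on the flavours by the graded permutation $P_g$. The operator $t_i$ acts on the flavour of particle $i$. The physical Hilbert space is

$$\mathcal H=SW,\qquad S=\frac1{N!}\sum_gM_gP_g ,$$

and evaluation at a fixed ordering gives back the lattice description. On $\mathcal H$ the Hamiltonian equals $h=\sum_{i<j}(q_i-q_j)^{-2}(1-M_{ij})$.

Following [4], define

$$b_i=\frac{q_i-\pi_i}{\sqrt2},\qquad b_i^\dagger=\frac{q_i+\pi_i}{\sqrt2},\qquad \pi_i=\sum_{j\ne i}\frac1{q_i-q_j}M_{ij}.\tag{3}$$

These operators satisfy [4,14], for $i\ne j$,

$$[b_i,b_j]=0,\qquad [b_i,b_j^\dagger]=-M_{ij},\qquad [b_i,b_i^\dagger]=\sum_{k\ne i}M_{ik},\qquad [h,b_i^\dagger]=b_i^\dagger .\tag{4}$$

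Moreover $\sum_ib_i=0$, and by (1) each $b_i$ annihilates the constant function. With $u_i=b_i^\dagger b_i$ we introduce, on $\mathcal H$,

$$Q_k(t)=\sum_it_i\,u_i^k,\qquad A^+(t)=\sum_it_i\,b_i^\dagger,\qquad A^-(t)=\sum_it_i\,b_i .\tag{5}$$

By (4), the $Q_k(t)$ are conserved and $[H,A^\pm(t)]=\pm A^\pm(t)$. We also have

$$A^\pm(1)=0,\qquad A^+(t)^\dagger=A^-(t^\dagger),\qquad [Q_0(t),A^\pm(t')\}=A^\pm([t,t'\}).$$

The $Q_0(t)$ are the global superrotations, and the $Q_k(1)$ are the commuting integrals of [1], up to normalization. The algebra $\mathcal Y$ generated by all the $Q_k(t)$ is the image of the Yangian [9–11]. We shall not need the Yangian relations.

In terms of the sites, with $L(t)=\sum_xx\,t_x$,

$$\sqrt2\,A^\pm(t)=L(t)\pm[H,L(t)]=\sum_xx\,t_x\pm\sum_{x\ne y}\frac{t_xP_{xy}}{x-y},\tag{6}$$

$$2Q_1(t)=\sum_xt_x\Big[x^2+\sum_{y\neq x}\Big(\frac1{(x-y)^2}-P_{xy}\Big)-\sum_{y,z}\frac{P_{xz}P_{xy}}{(x-y)(y-z)}\Big],\tag{7}$$

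where $x,y,z$ are distinct in the last sum.

We now define one more conserved charge. For $\mu\nu\ne0$, let $n$ be the projector on the fermionic flavours, so that $n_x$ is the electron density of the t-J model. We put

$$K=Z^2+J^2=A^+(n)A^-(n)+A^-(n)A^+(n),\qquad Z=\sum_xx\,n_x,\qquad J=i[H,Z].\tag{8}$$

Here $Z$ is the dipole moment and $J$ is the total current. For $\mu\nu=0$ we fix two flavours $a\ne b$ and put

$$K=A^+(e^{ab})\,A^-(e^{ba}).\tag{9}$$

Our results are the following.

**(A)** *For all $N,\mu,\nu$, every operator commuting with $H$ is a polynomial in $K$ and the $Q_k(t)$. Each energy level is therefore an irreducible representation of the algebra they generate.*

**(B)** *If $\mu\ne\nu$, in particular for the t-J model with $\nu\ge2$, the operators $Q_0(t)$, $Q_1(t)$ and $K$ suffice.*

**(C)** *For $\mu\ge1$ and $N\ge5$, statement (A) becomes false if $K$ is omitted, or replaced by any family of conserved charges commuting with all superrotations.*

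## 4. Eigenfunctions and spectrum on the non-uniform lattice

We first diagonalize $h$ on $F$. Let $s_i=M_{i,i+1}$, and let $c$ be the cyclic permutation with $c\,b_i\,c^{-1}=b_{i-1}$, indices being taken modulo $N$. Define

$$\xi_i=N-u_i-\sum_{j>i}M_{ij},\qquad \Phi=c\,b_1^\dagger=b_N^\dagger\,c .\tag{10}$$

The $\xi_i$ are Hermitian, and directly from the definition

$$\xi_{i+1}s_i-s_i\xi_i=1,\qquad [\xi_j,s_i]=0\quad(j\ne i,i+1).\tag{11}$$

We also have

$$\Phi^\dagger\Phi=N-\xi_1,\qquad \Phi\Phi^\dagger=N-\xi_N,\qquad \xi_i\Phi=\Phi\,\xi_{i+1}.\tag{12}$$

The first two relations follow from (4) and imply the third for $i=N$. For $i<N$, use $c^{-1}\xi_ic=\xi_{i+1}-M_{1,i+1}$ together with $[\xi_k,b_1^\dagger]=M_{1k}b_1^\dagger$ for $k>1$.

A *word* is a permutation $w=(w_1,\dots,w_N)$ of the letters $1,\dots,N$. We say that $f\in F$ has weight $w$ if $\xi_if=w_if$ for all $i$. The constant function has weight $(1,2,\dots,N)$ and energy $0$. From a function $f$ of weight $w$ one obtains others in two ways.

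- **Exchange.** Put $r=w_{i+1}-w_i$. By (11), the function $f'=(s_i-1/r)f$ has the weight obtained by exchanging $w_i$ and $w_{i+1}$. It is thus orthogonal to $f$, and since $s_i$ is unitary,
$$s_if=\frac fr+f',\qquad \|f'\|^2=\Big(1-\frac1{r^2}\Big)\|f\|^2 .\tag{13}$$
We call the exchange *admissible* if $|r|\ge2$. Otherwise $f'=0$. Exchanges preserve the energy.
- **Rotation.** By (12), $\Phi f$ has weight $(w_2,\dots,w_N,w_1)$, and $\|\Phi f\|^2=(N-w_1)\|f\|^2$. Rotation raises the energy by one.

The *motif* of a word, and its energy, are defined by

$$D(w)=\{k<N:\ k+1\text{ stands to the left of }k\},\qquad E(D)=\sum_{k\in D}k .\tag{14}$$

Admissible exchanges preserve the motif, and they connect any two words $w\neq w'$ with the same motif. Indeed, some neighbouring letters of $w$ appear in the opposite order in $w'$. They cannot be consecutive integers, and exchanging them brings $w$ closer to $w'$.

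If $k\in D$ and $k-1\notin D$, let $D^{(k)}$ be obtained from $D$ by replacing $k$ by $k-1$, or by deleting $k$ if $k=1$. We call $D^{(k)}$ a *lowering* of $D$. A word with motif $D$ can end with a letter $k<N$ precisely when $D^{(k)}$ is defined. Such a word is the rotation of a word with motif $D^{(k)}$ which begins with $k$.

Every non-empty motif has a lowering. By induction on $E(D)$, we therefore obtain for every word a non-zero function $f_w$ of weight $w$, with

$$h\,f_w=E(D(w))\,f_w .$$

These $N!$ functions are orthogonal, so they form a basis of $F$. In particular the $\xi_i$ commute.

Let $F_D$ be the span of the $f_w$ with motif $D$, and let $\Pi_D$ be the projector on it. Polynomials in the $\xi_i$ give the projector on each $f_w$, and by (13) the $s_i$ connect all the $f_w$ within one $F_D$. Hence

$$\text{the }\xi_i\text{ and the }M_{ij}\text{ generate }\bigoplus_D\operatorname{End}F_D .\tag{15}$$

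By (11), the span of the permutations of a single $f_w$ is invariant under the $\xi_i$. It is therefore the whole of $F_{D(w)}$.

We now pass to the physical states. We have

$$\mathcal H=\bigoplus_DV_D,\qquad V_D=S(F_D\otimes V^{\otimes N}),$$

and $V_D$ has energy $E(D)$. Fix the number $N_a$ of particles of each flavour, and divide the indices $1,\dots,N$ into consecutive blocks of lengths $N_0,\dots,N_{d-1}$. A state of this sector is a function $\sum\gamma_wf_w$ which is symmetric in each bosonic block and antisymmetric in each fermionic block.

For a word $w$, let $\sigma_k$ be the flavour of the block in which the letter $k$ stands. Group the words into classes with the same sequence $\sigma$ and the same motif. The exchanges within blocks preserve the span of each class, and the admissible ones connect the class. By (13), they fix all the $\gamma_w$ in a class as non-zero multiples of any one of them.

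Suppose that $k$ and $k+1$ lie in the same block. Then the class contains a word in which they are neighbours: in that block, separate the letters $\le k$ from the letters $\ge k+1$, and interleave the two subsequences again, keeping the order of each. For this word $s_if_w=\pm f_w$, with the minus sign exactly when $k\in D$. So the class can contribute only if its motif is

$$D(\sigma)=\{k<N:\ \sigma_{k+1}<\sigma_k,\ \text{ or }\ \sigma_{k+1}=\sigma_k\text{ is fermionic}\}.\tag{16}$$

Each sequence $\sigma$ thus gives at most one state. The number of sequences is $N!/\prod N_a!$, which is the dimension of the sector. Hence each $\sigma$ gives exactly one state, and it lies in $V_{D(\sigma)}$. This is the degeneracy rule.

We call $D$ *allowed* if $V_D\ne0$. From (16):

- For $\mu\nu\ne0$, every motif is allowed.
- For $\nu=0$, the allowed motifs are those without $\mu$ consecutive integers.
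- For $\mu=0$, they are those whose complement in $\{1,\dots,N-1\}$ has no $\nu$ consecutive integers.

## 5. Yangian multiplets

Let $\mathcal A$ be the algebra on $W$ generated by the $u_i$, the $M_{ij}$ and $\operatorname{End}(V^{\otimes N})$. By (15),

$$\mathcal A=\bigoplus_D\operatorname{End}(F_D\otimes V^{\otimes N}).$$

Let $S'$ be the symmetrizer of the first $N-1$ particles. We show that

$$\mathcal Y=S\mathcal AS=\bigoplus_D\operatorname{End}V_D,\tag{17}$$

$$S'\mathcal AS=\operatorname{span}\{\,t_N\,u_N^k\,Y S:\ t\in\operatorname{End}V,\ k\ge0,\ Y\in\mathcal Y\,\}.\tag{18}$$

Let $\mathcal A_p$ be the span of the products containing at most $p$ factors $u_i$. Since the $\xi_i$ commute, $[u_i,u_j]\in\mathcal A_1$. Permutations can be moved to the right, where $M_gS=P_g^{-1}S$. Thus $\mathcal A_pS$ is spanned by the operators $T\,u_1^{k_1}\cdots u_N^{k_N}S$, with $T\in\operatorname{End}(V^{\otimes N})$ and $\sum k_i\le p$. Up to terms of lower degree, the monomials $T\,u_1^{k_1}\cdots u_N^{k_N}$ multiply and permute like elements of the graded tensor power $B^{\otimes N}$, where $B=(\operatorname{End}V)[u]$.

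In $SXS$ we may average $X$ over all permutations, so its leading term is a symmetric tensor. Symmetric tensors are spanned by the sums $\sum\beta^1_{i_1}\cdots\beta^r_{i_r}$ over distinct indices, with $\beta^j\in B$. Such a sum differs from the product of the $r$ one-body sums $\sum_i\beta^j_i$ by sums of the same kind with fewer factors. It is therefore a polynomial in one-body sums, and these are the leading terms of the $Q_k(t)$. Induction on $p$ gives (17). It also shows that $S\mathcal A_pS$ lies in the algebra generated by the $Q_k(t)$ with $k\le p$.

In $S'XS$ we average over the first $N-1$ particles only. The leading term is then a combination of products $\beta_N\Sigma^1\cdots\Sigma^r$, where $\Sigma^j=\sum_{i<N}\beta_i^j$. Write $\Sigma^r=\sum_{i\le N}\beta^r_i-\beta^r_N$, and absorb $\beta^r_N$ into $\beta_N$. By induction on $r$, the leading term is a combination of products of some $\beta_N$ with a symmetric tensor. Induction on $p$ gives (18).

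Suppose now that $\mu\ne\nu$, and let $p\ge2$. Modulo $\mathcal A_{p-1}$,

$$[Q_1(t),Q_{p-1}(t')\}\equiv Q_p([t,t'\}),\qquad Q_p(1)\equiv\sum_i(N-\xi_i)^p .$$

The last sum is a constant, because every weight is a permutation of $1,\dots,N$. Graded commutators span the matrices of zero supertrace, and the identity has supertrace $\mu-\nu\ne0$. By induction on $p$, the $Q_0(t)$ and $Q_1(t)$ generate $\mathcal Y$. Thus (B) will follow from (A).

Finally, (4) gives

$$[A^-(t),A^+(t')\}=Q_1([t,t'\})+\sum_{i\ne j}\big((tt')_i-t_it'_j\big)M_{ij}.\tag{19}$$

By (17), this operator belongs to $\mathcal Y$.

## 6. Complete symmetry of the model with $r^{-2}$ hopping and exchange

By (17), the Yangian gives all operators inside each $V_D$, and none between different motifs. We show that $K$ connects all the allowed motifs of a given energy. The proof has three steps.

**Action of the lowering operators.** Since $b_N=c\,\Phi^\dagger$, and the other $b_i$ are its conjugates by permutations, $A^-(t)$ maps $V_D$ into the sum of the $V_{D^{(k)}}$. We claim that for every allowed $D$ and every lowering $D'=D^{(k)}$,

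$$\operatorname{span}\{\,\Pi_{D'}A^-(t)\psi:\ t\in\operatorname{End}V,\ \psi\in V_D\,\}=V_{D'} .\tag{20}$$

Put $W_D=F_D\otimes V^{\otimes N}$, and let $\rho$ be the projector on the eigenspace $\xi_N=k$. The algebra $\mathcal A$ acts irreducibly on $W_D$, and $V_D\ne0$, so $W_D=\mathcal AV_D$. On the range of $\rho$ we have $u_N=N-k$. Hence (18) gives

$$\rho\,S'W_D=\operatorname{span}\{\,t_N\,\rho\,\psi:\ t\in\operatorname{End}V,\ \psi\in V_D\,\}.$$

Among the words with motif $D$, exactly those ending in $k$ are sent by $\Phi^\dagger$ to the motif $D'$. For $\psi\in V_D$ it follows that

$$\Pi_{D'}A^-(t)\psi=N\,\Pi_{D'}S\,t_Nb_N\psi=N\,S\,b_N\,t_N\rho\,\psi .$$

The operator $S'$ commutes with $b_N$ and $\rho$, and $SS'=S$. The span in (20) is therefore $S\,b_N\rho\,W_D$.

Because $k<N$, this space contains $S(c f_{w'}\otimes V^{\otimes N})$ for some word $w'$ with motif $D'$. Since $SM_g=SP_g^{-1}$, the space $S(M_gf_{w'}\otimes V^{\otimes N})$ does not depend on $g$. The functions $M_gf_{w'}$ span $F_{D'}$, so this space is $V_{D'}$. This proves (20).

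Call two distinct allowed motifs $D_1,D_2$ *neighbours* if they have a common allowed lowering $D'$. Draw a motif as a diagram whose row lengths are its elements. A lowering removes one box, so $D'$ is the intersection of the two diagrams, and there is no other common lowering. Hence

$$\Pi_{D_2}A^+(t')A^-(t)\Pi_{D_1}=\Pi_{D_2}A^+(t')\,\Pi_{D'}\,A^-(t)\Pi_{D_1}.$$

Applying (20) to $D_2$ and taking adjoints, we find $t'$ such that $\Pi_{D_2}A^+(t')$ does not vanish on $V_{D'}$. Applying (20) to $D_1$, we conclude that

$$\Pi_{D_2}A^+(t')A^-(t)\Pi_{D_1}\ne0\qquad\text{for some }t,t'.\tag{21}$$

**Reduction to one charge.** We show that $\Pi_{D_2}K\,\Pi_{D_1}\ne0$ for any two neighbours. The $Q_0(t)$ commute with the $\Pi_D$. So if this block vanishes for an operator, it also vanishes for all its graded commutators with the $Q_0(t)$.

Let first $\mu\nu=0$. Order the flavours with $a$ first and $b$ last. Then $e^{ab}$ is a highest weight vector, and $e^{ba}$ a lowest weight vector, of the irreducible adjoint representation of $sl_d$. Acting on $e^{ab}\otimes e^{ba}$ with the lowering generators gives $sl_d\otimes e^{ba}$. Acting next with the raising generators gives all of $sl_d\otimes sl_d$. Since $A^\pm(1)=0$, the vanishing of the block of (9) would contradict (21).

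Let now $\mu\nu\ne0$. By (19), $K$ has the same off-diagonal blocks as $2K_0$, where $K_0=A^+(n)A^-(n)$. Restrict to the states containing only one given bosonic flavour and one given fermionic flavour, which we label $0$ and $1$. This subspace is invariant under $K_0$ and the $\Pi_D$. It carries the model with $\mu=\nu=1$, in which every motif is still allowed. It is thus enough to treat that model.

There $n=e^{11}$. Writing $a_x^\dagger=X_x^{10}$, we have $1-P_{xy}=(a_x^\dagger-a_y^\dagger)(a_x-a_y)$. By (1),

$$\Big[H,\sum_xx\,a_x^\dagger\Big]=\sum_{x<y}\frac{a_x^\dagger-a_y^\dagger}{x-y}=\sum_xx\,a_x^\dagger .$$

Then (6) gives $A^-(e^{10})=0$, and by taking adjoints $A^+(e^{01})=0$. Together with $A^\pm(1)=0$, this shows that the products $A^+(t')A^-(t)$ are spanned by $K_0$ and the following three operators:

$$
\begin{aligned}
A^+(e^{10})A^-(n)&=-[Q_0(e^{10}),K_0],\\
A^+(n)A^-(e^{01})&=[Q_0(e^{01}),K_0],\\
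A^+(e^{10})A^-(e^{01})&=-\{Q_0(e^{01}),A^+(e^{10})A^-(n)\}.
\end{aligned}
$$

The vanishing of the block of $K_0$ would again contradict (21).

**Connection of the motifs of a level.** We show that any two allowed motifs of equal energy are joined by a chain of neighbours. Suppose first $\mu\ge1$. List the elements of $D$ as $\lambda_1>\lambda_2>\cdots$, and complete the list with zeros. The motif is allowed if and only if $\lambda_1\le N-1$ and certain inequalities

$$\lambda_i-\lambda_j\ge\kappa_{ij}\qquad\text{whenever }\lambda_j>0\quad(i<j)$$

hold. These are $\lambda_i-\lambda_{i+1}\ge1$ and, if $\nu=0$, also $\lambda_i-\lambda_{i+\mu-1}\ge\mu$.

Let $\lambda^*$ be another allowed motif. Two moves bring $\lambda$ closer to $\lambda^*$.

- *Down.* Take the largest $i$ with $\lambda_i>\lambda_i^*$, and decrease $\lambda_i$ by one. Only the inequalities $(i,j)$ with $j>i$ could fail. If $\lambda_j>0$, then $\lambda^*_j\ge\lambda_j>0$, so $\lambda_i-1-\lambda_j\ge\lambda_i^*-\lambda_j^*\ge\kappa_{ij}$.
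- *Up.* Take the smallest $i$ with $\lambda_i<\lambda_i^*$, and increase $\lambda_i$ by one. The new entry is at most $\lambda_i^*\le N-1$. Only the inequalities $(j,i)$ with $j<i$ could fail. But $\lambda_i^*>0$, so $\lambda_j-\lambda_i-1\ge\lambda_j^*-\lambda_i^*\ge\kappa_{ji}$.

Both moves therefore give allowed motifs. If $\lambda\ne\lambda^*$ have equal energy, one move of each kind can be made, in either order, and $\sum|\lambda_i-\lambda_i^*|$ decreases by two. Moving down and then up leads to a neighbour, so repetition gives the required chain.

For $\mu=0$, taking complements maps the allowed motifs to those of $\nu$ bosonic flavours, and interchanges up and down. We apply the same argument to the complements, moving up first.

**Proof of (A).** Let $D_1,D_2$ be neighbours. The algebra generated by $\mathcal Y$ and $K$ contains the non-zero operator $\Pi_{D_2}K\,\Pi_{D_1}$. By (17) we may multiply it on both sides by arbitrary operators on $V_{D_1}$ and $V_{D_2}$, and so obtain every linear map from $V_{D_1}$ to $V_{D_2}$. Composing along chains of neighbours, we obtain every linear map between two multiplets of equal energy. The algebra is therefore

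$$\mathcal C=\bigoplus_E\operatorname{End}\mathcal H_E ,$$

where $\mathcal H_E$ is the level of energy $E$. This is the full commutant of $H$, which proves (A), and with it (B).

The projectors on the sectors of fixed $N_0,\dots,N_{d-1}$ belong to $\mathcal C$. So within each sector, which is the setting of [1], every level is irreducible under the elements of $\mathcal C$ that conserve these numbers.

**Proof of (C).** Consider the sector with $N-1$ particles of flavour $0$ and one of flavour $1$. By (16), its energies are $0,1,\dots,N-1$, each occurring once. The highest state $\psi$ has motif $D=\{N-1\}$.

The space $F_D$ has dimension $N-1$. It contains a non-zero function symmetric in $N-1$ particles, and no constant function. It is therefore the standard irreducible representation of the permutation group. Hence $\mathcal A_0$ acts irreducibly on $F_D\otimes V^{\otimes N}$, and the algebra $S\mathcal A_0S$ generated by the superrotations acts irreducibly on $V_D$.

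A conserved charge commuting with all superrotations preserves the sector, so it has $\psi$ as an eigenvector. It then acts as a scalar on $V_D$. Thus $V_D$ is invariant under $\mathcal Y$ and under all such charges. But for $N\ge5$ the motif $\{1,N-2\}$ is allowed and has the same energy $N-1$. This level is therefore reducible, which proves (C).

**Size of the symmetry algebra.** There are at most $\ell=N(N-1)/2+1$ levels, so $\dim\mathcal C\ge d^{2N}/\ell$. By (16), $\dim V_D$ is the sum of the entries of a product of $N-1$ matrices of size $d$. Each has entries $0$ or $1$, with at least one zero, and so has norm at most $(d^2-1)^{1/2}$. Hence $\dim V_D\le d\,(d^2-1)^{(N-1)/2}$. Using $\sum_D\dim V_D=d^N$ and (17), we get

$$\frac{\dim\mathcal Y}{\dim\mathcal C}\le\ell\,\Big(1-\frac1{d^2}\Big)^{(N-1)/2}.\tag{22}$$

The Yangian thus accounts for an exponentially small fraction of the constants of motion.

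As an example, take the t-J model with $\nu=2$ on four sites. The level $E=3$ consists of the motifs $\{3\}$ and $\{1,2\}$, of dimensions $8$ and $12$ by (16). The charge $Z^2+J^2$ joins them into one multiplet of dimension $20$.

## 7. Conclusion

We have shown that the Yangian and a single explicit charge generate all constants of motion of the supersymmetric t-J model on the Hermite lattice, and of every $gl(\mu|\nu)$ Polychronakos–Frahm chain. No degeneracy of these models remains accidental. The proof holds at every finite size and does not use the freezing limit. It relies on the ladder operators, and so does not cover the coincidences between motif energies on the uniform lattice.
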